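\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Nearly sharp bounds on a fractional generalization\\ of Tuza's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For an $r$-uniform hypergraph $H$, write $\tau^{(r-1)}(H)$ for the least number of $(r-1)$-sets such that each edge contains one of them, and $\nu^{(r-1)}(H)$ for the largest number of edges no two of which share $r-1$ vertices. Aharoni and Zerbib conjectured that the ratio of these numbers is at most $\lceil\frac{r+1}{2}\rceil$; the case $r=3$ contains Tuza's conjecture on triangles. The conjecture has two fractional relaxations, one of which was recently proved by Wang. In the other, $\nu^{(r-1)}$ is replaced by its fractional version $\nu^{*(r-1)}$, and Guruswami and Sandeep bounded the ratio by $r/2+O(\sqrt{r\log r})$. We prove this relaxation up to an additive logarithm. More precisely,
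\[
\frac r2+\frac16\ \le\ \sup_H\frac{\tau^{(r-1)}(H)}{\nu^{*(r-1)}(H)}\ \le\ \frac r2+O(\log r).
\]
It follows that in every $r$-uniform hypergraph, all but $O_r(\nu^{(r-1)})$ edges can be covered by $(r/2+O(\log r))\,\nu^{(r-1)}$ sets of size $r-1$. The upper bound comes from a rounding scheme based on linear algebra over a finite field, in which the usual square-root fluctuations cancel on almost every edge.
\end{abstract}

\section{Introduction}

\subsection{Definitions}
An {\em $r$-graph} $H$ is a family of $r$-subsets, called {\em edges}, of a finite set $V(H)$. We write $e-x$ for $e\setminus\{x\}$, and call the sets $e-x$ with $x\in e$ the {\em faces} of $e$.

Let $2\le m<r$. A family of $m$-sets {\em covers} an edge if one of its members is a subset of that edge, and it is an {\em $m$-cover} of $H$ if it covers all edges. A family of edges is an {\em $m$-matching} if no $m$-set lies in two of them. The smallest size of an $m$-cover is $\tau^{(m)}(H)$, and the largest size of an $m$-matching is $\nu^{(m)}(H)$.

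A {\em fractional $m$-cover} is a function $t:\binom{V(H)}{m}\to\RR_{\ge0}$ with $\sum_{S\subset e}t(S)\ge1$ for all $e\in H$. A {\em fractional $m$-matching} is a function $s:H\to\RR_{\ge0}$ with $\sum_{e\supset S}s(e)\le1$ for all $m$-sets $S$. We write $|t|$ and $|s|$ for the sums of their values. The minimum of $|t|$ is $\tau^{*(m)}(H)$ and the maximum of $|s|$ is $\nu^{*(m)}(H)$. By linear programming duality,
\[
\nu^{(m)}(H)\le\nu^{*(m)}(H)=\tau^{*(m)}(H)\le\tau^{(m)}(H).
\]
As in \cite{az20,bmssz}, we set
\[
h(r,m)=\sup_H\frac{\tau^{(m)}(H)}{\nu^{(m)}(H)},\qquad
h^*(r,m)=\sup_H\frac{\tau^{*(m)}(H)}{\nu^{(m)}(H)},\qquad
j^*(r,m)=\sup_H\frac{\tau^{(m)}(H)}{\nu^{*(m)}(H)},
\]
where $H$ ranges over nonempty $r$-graphs.

\subsection{Tuza's conjecture and its fractional relaxations}
Tuza~\cite{tuza90} conjectured that a graph with at most $\nu$ edge-disjoint triangles can be made triangle-free by deleting at most $2\nu$ edges. Haxell~\cite{haxell99} proved this with $66/23$ in place of $2$, and her constant has recently been lowered in \cite{yi26,wang26a,vuong26}. Aharoni and Zerbib proposed the following extension to all uniformities.

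\begin{conjecture}[Aharoni--Zerbib~\cite{az20}]\label{conj:az}
If $r\ge3$, then $h(r,r-1)\le\ceil{\frac{r+1}{2}}$.
\end{conjecture}

Both $h^*$ and $j^*$ are at most $h$, so Conjecture~\ref{conj:az} has two fractional relaxations. Krivelevich~\cite{krivelevich95} proved both for triangles in graphs, and Aharoni and Zerbib~\cite{az20} proved both for $3$-graphs.

The first relaxation is now settled for all $r$. Basit, McGinnis, Simmons, Sinnwell and Zerbib~\cite{bmssz} showed that $h^*(r,r-1)\le3r/4$, and Wang~\cite{wang26b} then proved that $h^*(r,r-1)=(r+1)/2$. The second relaxation is the subject of this paper.

\begin{conjecture}[Aharoni--Zerbib~\cite{az20}]\label{conj:frac}
If $r\ge3$, then $j^*(r,r-1)\le\ceil{\frac{r+1}{2}}$.
\end{conjecture}

In \cite{bmssz}, the function $j^*(r,m)$ is bounded by a hypergraph Tur\'an number, which gives $j^*(r,r-1)\le r-1$. For large $r$, the much stronger bound
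\begin{equation}\label{eq:gs}
j^*(r,r-1)\le\frac r2+O\big(\sqrt{r\log r}\big)
\end{equation}
is due to Guruswami and Sandeep~\cite{gs22}. They also raised the question of whether $j^*(r,r-1)$ grows with $r$ at all. A model for these questions is Lov\'asz's theorem~\cite{lovasz75} that the ordinary covering number of an $r$-partite $r$-graph is at most $r/2$ times its fractional covering number. Aharoni, Holzman and Krivelevich~\cite{ahk96} showed that this factor is optimal.

\subsection{Our results and organization of the paper}
Our main theorem replaces the error term in \eqref{eq:gs} by a logarithm.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for every $r\ge3$,
\[
j^*(r,r-1)\le\frac r2+c\ln r.
\]
More generally, $j^*(r,m)\le\left(\frac12+\frac{c\ln m}{m}\right)\binom rm$ for all $2\le m<r$.
\end{theorem}

The first bound is best possible up to the logarithmic term. In fact, the factor $r/2$ of Lov\'asz's theorem is exceeded for every $r\ge3$.

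\begin{theorem}\label{thm:lower}
For every $r\ge3$, we have $j^*(r,r-1)\ge\frac r2+\frac16$.
\end{theorem}

We do not prove either conjecture exactly. Theorem~\ref{thm:main} does have two consequences for integral matchings. The first gives Conjecture~\ref{conj:az} up to an additive logarithm in the ratio, apart from a set of exceptional edges whose size is linear in the matching number.

\begin{corollary}\label{co:linear}
There are an absolute constant $c$ and constants $b_r$ with the following property. For every $r\ge3$ and every $r$-graph $H$, some family of at most $(\frac r2+c\ln r)\,\nu^{(r-1)}(H)$ sets of size $r-1$ covers all but at most $b_r\,\nu^{(r-1)}(H)$ edges of $H$.
\end{corollary}

The second concerns cliques, as in Tuza's original problem.

\begin{corollary}\label{co:dense}
Fix $r\ge3$. Let $G$ be an $(r-1)$-graph on $n$ vertices, and let $H$ consist of the $r$-sets all of whose faces belong to $G$. Then, with $c$ as in Theorem~\ref{thm:main},
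\[
\tau^{(r-1)}(H)\le\Big(\frac r2+c\ln r\Big)\nu^{(r-1)}(H)+o(n^{r-1}).
\]
\end{corollary}

Like Lov\'asz, we round a fractional cover by comparing its values with correlated random thresholds. The main work is to construct the thresholds. For a function $F$ on $k$-sets and a $(k+1)$-set $e$, put
\[
\Sigma F(e)=\sum_{x\in e}F(e-x).
\]

\begin{theorem}\label{thm:thresholds}
There is an absolute constant $c_0$ such that, for every $r\ge3$ and every finite set $V$, there is a random function $U:\binom{V}{r-1}\to[0,1]$ satisfying the following.
\begin{enumerate}[(a)]
\item In every outcome, $\Sigma U(e)\le r/2$ for all $e\in\binom Vr$.
\item $\PP\big(U(S)\le u\big)\le u+\frac{c_0\ln r}{r}$ for all $S\in\binom{V}{r-1}$ and all $u\ge0$.
\end{enumerate}
\end{theorem}

There is a natural obstacle to such a statement. When $V$ is large, the values of any function on two faces of a random $r$-set are essentially nonnegatively correlated (see Lemma~\ref{lem:moment}). If the values are spread uniformly over $[0,1]$, then $\Sigma U(e)$ has standard deviation at least about $\sqrt{r/12}$. Hence no two-sided bound on $\Sigma U(e)-r/2$ can give an error of order less than $\sqrt r$. Our construction moves nearly all of the variance onto a small proportion of the $r$-sets, and then makes the large deviations point downwards.

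The construction uses random vectors over a finite field. The fact that the linear relations attached to the faces of one set lie in a common pencil was used by Pikhurko, Yang and Zhu~\cite{pyz26} to bound Tur\'an densities. Checksums modulo a number of order $r/\log r$ appear in the Tur\'an systems of Frankl and R\"odl~\cite{fr85}, and a random coloring of the vertices is the basis of the rounding in \cite{gs22}. We add three ingredients. A weight that each face can compute by itself cancels the fluctuations (Lemma~\ref{lem:null}). A random rescaling makes the resulting distribution exactly uniform (Lemma~\ref{lem:uniform}). Finally, a product over three color classes lets most faces of an $r$-set detect a failure of the cancellation and correct it.

Theorem~\ref{thm:thresholds} is proved in Section~\ref{sec:thresholds}. In Section~\ref{sec:covers} we deduce Theorem~\ref{thm:main} and the two corollaries. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}.

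\section{Random thresholds}\label{sec:thresholds}

\subsection{Preliminaries}
The first lemma provides bounded functions whose sum over the faces of a $(k+1)$-set has expected absolute value $O(\log k)$. Independent values would give order $\sqrt k$.

\begin{lemma}\label{lem:null}
Let $0<\delta<1$, let $k$ be sufficiently large in terms of $\delta$, and let $V$ be a finite set. There are random functions $\rho:\binom Vk\to[1-\delta,1+\delta]$ and $\theta:\binom Vk\to[0,1)$ with the following properties.
\begin{enumerate}[(a)]
\item For each $S$, the variable $\theta(S)$ is uniform on $[0,1)$ and independent of $\rho(S)$. The distribution of $\rho(S)$ depends only on $k$ and $\delta$.
\item Let $f:[0,1)\to[-2,2]$ be nondecreasing, and let $F(S)=\rho(S)f(\theta(S))-\int_0^1f$. Then $\E|\Sigma F(e)|\le2000\,\delta^{-2}\ln k$ for every $e\in\binom V{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
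By Bertrand's postulate there is a prime $q$ such that $J=(k+1)/q$ satisfies
\[
24\,\delta^{-2}\ln k\le J\le48\,\delta^{-2}\ln k.
\]
Choose the following independently and uniformly: a vector $v_x\in\FF_q^k$ and a scalar $y_x\in\FF_q$ for each $x\in V$, a vector $b\in\FF_q^k$, and a real number $\xi\in[0,1)$.

Call a $k$-set $S$ {\em regular} if $(v_x)_{x\in S}$ is a basis of $\FF_q^k$. In that case there is a unique $w_S\in\FF_q^S$ with $\sum_{x\in S}w_S(x)v_x=b$, and we define
\[
z(S)=1+|\{x\in S:w_S(x)=0\}|,\qquad
\theta(S)=\xi+\frac1q\sum_{x\in S}w_S(x)y_x\pmod 1.
\]
If $S$ is not regular, set $\theta(S)=\xi$. Set $\rho(S)=J/z(S)$ if $S$ is regular and $|z(S)-J|\le\delta J/2$, and set $\rho(S)=1$ otherwise. Then $|\rho(S)-1|\le\delta$. Part (a) holds because $\xi$ is independent of all other choices.

For (b), fix $e$ and let $M$ be the $k\times(k+1)$ matrix with columns $(v_x)_{x\in e}$. Exposing its rows one at a time shows that $M$ has rank less than $k$ with probability at most $\sum_{i\ge2}q^{-i}\le1/q$. Condition on $M$ having rank $k$. The solutions of $Mw=b$ then form a line
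\[
\{a+\ell d:\ell\in\FF_q\}\subset\FF_q^e,
\]
where we take $a$ to be a uniformly random solution and $d$ to be a uniformly random nonzero vector of $\ker M$. Given $M$ and $d$, the vector $a$ is uniform on $\FF_q^e$, since $b$ is uniform and $M$ is surjective. The vector $d$ is uniform on $\FF_q^e\setminus\{0\}$, since right multiplication by an invertible matrix preserves the distribution of $M$.

Let $z_\ell$ be the number of zero coordinates of $a+\ell d$, and put
\[
N=|\{x\in e:d_x=0\}|,\qquad N_0=|\{x\in e:a_x=d_x=0\}|.
\]
Under our conditioning, $\E N\le J$ and $\E N_0\le J/q$, and each $z_\ell$ is binomial with mean $J$. Chernoff's inequality gives
\[
\PP\big(|z_\ell-J|>\delta J/2\text{ for some }\ell\big)\le2q\exp(-\delta^2J/12)\le2q/k^2\le2/q.
\]
Also, $\sum_{x\in e}d_xy_x=0$ with probability $1/q$. Let $\mathcal E$ be the event that $M$ has rank $k$, that $|z_\ell-J|\le\delta J/2$ for all $\ell$, and that $\sum_{x\in e}d_xy_x\ne0$. We have shown that $\mathcal E$ fails with probability at most $4/q$.

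Suppose that $\mathcal E$ holds. The face $e-x$ is regular if and only if $d_x\ne0$. In that case there is exactly one $\ell$ with $a_x+\ell d_x=0$, and $w_{e-x}$ is the restriction of $a+\ell d$ to $e-x$. Therefore $z(e-x)=z_\ell$, so $\rho(e-x)=J/z_\ell$, and $\theta(e-x)$ equals
\[
\theta_\ell=\xi+\frac1q\Big(\sum_{x'\in e}a_{x'}y_{x'}+\ell\sum_{x'\in e}d_{x'}y_{x'}\Big)\pmod1.
\]
Each $\ell\in\FF_q$ arises in this way from exactly $z_\ell-N_0$ vertices $x$. Since $k+1=Jq$, we obtain
\begin{align*}
\Sigma F(e)&=\sum_{\ell}(z_\ell-N_0)\frac{J}{z_\ell}f(\theta_\ell)+Nf(\xi)-Jq\int_0^1f\\
&=J\Big(\sum_\ell f(\theta_\ell)-q\int_0^1f\Big)-N_0\sum_\ell\frac J{z_\ell}f(\theta_\ell)+Nf(\xi).
\end{align*}
Each of the $q$ intervals $[i/q,(i+1)/q)$ contains exactly one $\theta_\ell$. As $f$ is monotone with values in $[-2,2]$, the expression in large parentheses has absolute value at most $4$. Hence $|\Sigma F(e)|\le4J+4qN_0+2N$ on $\mathcal E$. In every outcome $|\Sigma F(e)|\le6(k+1)$, and so
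\[
\E|\Sigma F(e)|\le4J+4J+2J+\frac4q\cdot6(k+1)=34J\le2000\,\delta^{-2}\ln k.\qedhere
\]
\end{proof}

The weight $\rho$ blurs the distribution of $F(S)$ by much more than Theorem~\ref{thm:thresholds}(b) allows. The next lemma will remove this effect. For a random variable $X$ with values in $(0,1]$, define a measure $\lambda_X$ on $[0,\infty)$ by
\[
\lambda_X(A)=\E\big[X^{-1}\,\one_{\{-\ln X\in A\}}\big].
\]
If $X$ and $X'$ are independent, then $\lambda_{XX'}$ is the convolution $\lambda_X*\lambda_{X'}$. If $X$ has density $\varphi$ on $(0,1)$, then $\lambda_X$ has density $y\mapsto\varphi(e^{-y})$ on $(0,\infty)$. We write $\Delta$ for the unit mass at $0$, and extend functions on $[0,\infty)$ by zero to the negative reals. Call a function $g$ on $[0,\infty)$ {\em admissible} if
\[
0\le g\le125,\qquad\int g\le125,\qquad\int_\RR|g(y)-g(y-a)|\,dy\le125\,a\quad\text{for all }a>0.
\]
An average of admissible functions is admissible.

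\begin{lemma}\label{lem:uniform}
There is an absolute constant $0<\eps<1$ with the following property. Let $X_1\in(0,1]$ and $X_2\in[e^{-\eps},1]$ be random variables, and suppose that $\lambda_{X_1}=\frac1{27}\Delta+g$ with $g$ admissible. Then there is a random pair $(I,T)\in\{1,2\}\times(0,1]$, independent of $(X_1,X_2)$, such that
\begin{enumerate}[(a)]
\item $TX_I$ is uniform on $(0,1]$, and
\item $\PP(I=i,\ T\in A)\le54\,|A|$ for $i=1,2$ and every interval $A$ of length $|A|$.
\end{enumerate}
The distribution of $(I,T)$ depends only on those of $X_1$ and $X_2$.
\end{lemma}

\begin{proof}
Put $p=1/27$, $L=125$, $\kappa=p/(8L)$ and $\eps=p\kappa/(16L)$. The measure $\mu=\lambda_{X_2}$ is supported on $[0,\eps]$, and its total mass lies in $[1,e^\eps]$. We will find functions $\alpha_1,\alpha_2:[0,\infty)\to[0,54]$ such that
\begin{equation}\label{eq:conv}
p\alpha_1+g*\alpha_1+\mu*\alpha_2=1\qquad\text{on }[0,\infty).
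\end{equation}
This suffices. Indeed, give $(I,T)$ the density $\alpha_i(-\ln t)$ at $(i,t)$. The density of $TX_I$ at the point $e^{-y}$ is then $\sum_i(\lambda_{X_i}*\alpha_i)(y)$, which equals $1$ by \eqref{eq:conv}. In particular the density of $(I,T)$ has total mass $1$, and (a) and (b) hold.

Let $g_0=g-\mu*g$. Since $g$ is admissible,
\[
\|g_0\|_1\le e^\eps L\eps+(e^\eps-1)L\le4L\eps=p\kappa/4.
\]
For $y\ge0$ let $R(y)=1-(1-\kappa)\mu([0,y])$. Then $\kappa/2\le R\le1$, and $R(y)\le\kappa$ for $y\ge\eps$. The map $\alpha\mapsto(R-g_0*\alpha)/p$ is a contraction, with factor at most $1/2$, on the bounded measurable functions on $[0,\infty)$ with the supremum norm. Its fixed point $\alpha_1$ satisfies
\[
p\alpha_1+g_0*\alpha_1=R,\qquad\|\alpha_1\|_\infty\le2/p=54,\qquad\|p\alpha_1-R\|_\infty\le\kappa/2.
\]
Thus $\alpha_1\ge0$, and $\alpha_1(y)\le2\kappa/p$ for $y\ge\eps$. It follows that
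\[
0\le g*\alpha_1\le L\cdot\frac{2\kappa}p+L\eps\cdot\frac2p\le\frac12.
\]
Hence $\alpha_2=1-\kappa-g*\alpha_1$ takes values in $[0,1]$ on $[0,\infty)$. Finally, $\mu*\alpha_2=1-R-\mu*g*\alpha_1$, so the left side of \eqref{eq:conv} equals $p\alpha_1+g_0*\alpha_1+1-R=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:thresholds}}
For bounded $r$ we may take $U=0$ and choose $c_0$ large, so assume that $r$ is large. All implicit constants in this proof are absolute. Let $\eps$ be given by Lemma~\ref{lem:uniform}, and fix a constant $0<\delta\le1/35$ with $\big(\frac{1-\delta}{1+\delta}\big)^3\ge e^{-\eps}$.

\medskip
{\bf Step 1: Two product functions.}
Choose a uniformly random partition $V=V_1\cup V_2\cup V_3$, and write $A_j=A\cap V_j$ for $A\subseteq V$. For each $j\in\{1,2,3\}$ and each integer $k\in[r/4,r]$, take a copy of the pair $(\rho,\theta)$ of Lemma~\ref{lem:null}. These copies are independent of each other and of the partition. They define $\rho_j(A)$ and $\theta_j(A)$ whenever $r/4\le|A|\le r$.

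Consider the nondecreasing functions
\[
f_1(\theta)=\begin{cases}0&\text{if }\theta<1/3,\\ 1+\frac34\theta&\text{if }\theta\ge1/3,\end{cases}
\qquad
f_2(\theta)=\begin{cases}-1/(1+\delta)&\text{if }\theta<1/2,\\ 1/(1+\delta)&\text{if }\theta\ge1/2.\end{cases}
\]
Their integrals over $[0,1)$ are $1$ and $0$, respectively. Put
\[
F_{1,j}(A)=\rho_j(A)f_1(\theta_j(A))-1,\qquad F_{2,j}(A)=\rho_j(A)f_2(\theta_j(A)).
\]
By the choice of $\delta$,
\begin{equation}\label{eq:range}
F_{1,j}(A)\in\{-1\}\cup\Big[\frac15,\frac45\Big],\qquad\frac{1-\delta}{1+\delta}\le|F_{2,j}(A)|\le1.
\end{equation}
For $i=1,2$ and an $(r-1)$-set $S$ with $|S_1|,|S_2|,|S_3|\ge r/4$, define
\[
P_i(S)=F_{i,1}(S_1)\,F_{i,2}(S_2)\,F_{i,3}(S_3).
\]
Then $1/125\le|P_i(S)|\le1$. Call $S$ {\em balanced} if $|S_j|\ge0.3r$ for all $j$. By Chernoff's inequality, a fixed $S$ is balanced with probability $1-e^{-\Omega(r)}$.

\medskip
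{\bf Step 2: The uniform distribution.}
Fix $S$, condition on its being balanced, and let $X_i=|P_i(S)|$. The distributions of $X_1$ and $X_2$ do not depend on $S$, and $X_2\in[e^{-\eps},1]$. We check the hypothesis of Lemma~\ref{lem:uniform} on $X_1$.

Condition further on the partition and on the three numbers $\rho_j=\rho_j(S_j)$. The variables $|F_{1,j}(S_j)|$ are now independent. The $j$th of them equals $1$ with probability $1/3$, and is otherwise uniform on an interval of length $\rho_j/2$ inside $[1/5,4/5]$. Its associated measure is therefore $\lambda_j=\frac13\Delta+g_j$, where $g_j$ is the indicator function of an interval multiplied by $4/(3\rho_j)\le2$. The total mass of $\lambda_j$ is at most $5$. We have
\[
\lambda_1*\lambda_2*\lambda_3=\tfrac1{27}\Delta+g,\qquad g=g_1*\lambda_2*\lambda_3+\tfrac13\,g_2*\lambda_3+\tfrac19\,g_3.
\]
Since $25+\frac53+\frac19<27$, we get $0\le g\le54$ and $\int|g(y)-g(y-a)|\,dy\le108\,a$. Also $\int g\le5^3$. So $g$ is admissible, and averaging over the additional conditioning shows that $X_1$ satisfies the hypothesis.

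Let $(I,T)$ have the distribution given by Lemma~\ref{lem:uniform}, and let $\sigma\in\{-1,1\}$ be a uniform sign. We choose $(I,T)$ and $\sigma$ once, independently of each other and of all previous choices, and use them for every $S$. Whenever $P_I(S)$ is defined, set
\[
W(S)=\frac{1+\sigma TP_I(S)}2\in[0,1].
\]
Conditional on $S$ being balanced, $W(S)$ is uniform on $[0,1]$.

\medskip
{\bf Step 3: The correction.}
If $S$ is not balanced, put $U(S)=0$. If $S$ is balanced, put
\[
D(S)=\max_{i,j}|\Sigma F_{i,j}(S_j)|,\qquad U(S)=W(S)\cdot\max\Big\{0,\ 1-\frac{15D(S)}r\Big\}.
\]
The quantity $D(S)$ involves only sets of size $|S_j|-1\ge r/4$, so it is well defined. By Lemma~\ref{lem:null}(b),
\begin{equation}\label{eq:D}
\E\big[D(S)\mid S\text{ is balanced}\big]=O(\ln r).
\end{equation}

\medskip
{\bf Step 4: Proof of (a).}
Fix an outcome and an $r$-set $e$. If no face of $e$ is balanced, then $\Sigma U(e)=0$. Otherwise $0.3r\le|e_j|\le0.4r$ for all $j$, and $W$ is defined on every face of $e$. Grouping the faces by the part that contains the deleted vertex gives
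\[
\Sigma P_I(e)=\sum_{j=1}^3\Big(\Sigma F_{I,j}(e_j)\prod_{j'\ne j}F_{I,j'}(e_{j'})\Big).
\]
Choose $j$ for which $D_0=|\Sigma F_{I,j}(e_j)|$ is largest. By \eqref{eq:range},
\begin{equation}\label{eq:W}
\Sigma W(e)\le\frac r2+\frac{3D_0}2.
\end{equation}
Since $U\le W$ on every face, we may assume that $\Sigma W(e)>r/2$. As $|e_j|\le0.4r$ and $W\le1$, this implies
\begin{equation}\label{eq:mass}
\sum_{x\in e\setminus e_j}W(e-x)\ge\frac r{10}.
\end{equation}
Now let $x\in e\setminus e_j$. The face $e-x$ meets $V_j$ in exactly $e_j$. So either it is not balanced, or $D(e-x)\ge D_0$. In both cases
\[
U(e-x)\le W(e-x)\cdot\max\{0,\ 1-15D_0/r\}.
\]
If $15D_0\ge r$, then $U$ vanishes on all these faces, and $\Sigma U(e)\le|e_j|\le r/2$. If $15D_0<r$, then \eqref{eq:W} and \eqref{eq:mass} give
\[
\Sigma U(e)\le\frac r2+\frac{3D_0}2-\frac{15D_0}r\cdot\frac r{10}=\frac r2.
\]

\medskip
{\bf Step 5: Proof of (b).}
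Fix $S$ and $u\ge0$, and condition on $S$ being balanced. We have $U(S)\ge W(S)-15D(S)/r$. So $U(S)\le u$ implies that
\[
W(S)\le u\qquad\text{or}\qquad u<W(S)\le u+15D(S)/r.
\]
The first event has probability at most $u$, by Step 2. For the second, condition on all choices except $(I,T)$. This fixes $\sigma$, $D(S)$, $P_1(S)$ and $P_2(S)$. Since $|P_i(S)|\ge1/125$, for each value of $I$ the event confines $T$ to an interval of length $O(D(S)/r)$. By Lemma~\ref{lem:uniform}(b) and \eqref{eq:D}, the second event has probability $O(\ln r/r)$. Adding the probability $e^{-\Omega(r)}$ that $S$ is not balanced proves (b).
\qed

\section{From thresholds to covers}\label{sec:covers}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $H$ be an $r$-graph, let $2\le m<r$, and let $t$ be a minimum fractional $m$-cover of $H$. Apply Theorem~\ref{thm:thresholds}, with $m+1$ in place of $r$, to obtain a random function $U$ on the $m$-subsets of $V(H)$. Put
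\[
\eta=\frac{c_0\ln(m+1)}{m+1},\qquad K=\Big(\frac12+\eta\Big)\binom rm,\qquad C=\{S:U(S)+\eta\le Kt(S)\}.
\]
The average of $U$ over the faces of any $(m+1)$-set is at most $1/2$. Hence so is its average over the $m$-subsets of any edge $e$. If $e$ contained no member of $C$, we would have
\[
K\le\sum_{S\in\binom em}Kt(S)<\sum_{S\in\binom em}\big(U(S)+\eta\big)\le K.
\]
Thus $C$ is an $m$-cover in every outcome.

If $Kt(S)<\eta$, then $S\notin C$. Otherwise Theorem~\ref{thm:thresholds}(b), with $u=Kt(S)-\eta$, gives $\PP(S\in C)\le Kt(S)$. It follows that
\[
\tau^{(m)}(H)\le\E|C|\le K|t|=K\nu^{*(m)}(H).
\]
This is the general bound. For $m=r-1$ we have $K=r/2+c_0\ln r$.
\qed

\subsection{Proofs of Corollaries~\ref{co:linear} and \ref{co:dense}}
We use two known results that convert fractional matchings into matchings.

\begin{theorem}[Kahn~\cite{kahn96}]\label{thm:kahn}
For every $r$ and $\gamma>0$ there is $\zeta>0$ with the following property. Let $s$ be a nonnegative weighting of the edges of an $r$-graph. Suppose that the edges through any one vertex have total weight at most $1$, and that the edges through any two distinct vertices have total weight at most $\zeta$. Then there are at least $(1-\gamma)|s|$ pairwise disjoint edges.
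\end{theorem}

\begin{theorem}[R\"odl--Schacht--Siggers--Tokushige~\cite{rsst07}]\label{thm:rsst}
Fix a $k$-graph $F$. In any $k$-graph on $n$ vertices, the maximum size of a fractional packing of copies of $F$ exceeds the maximum number of edge-disjoint copies of $F$ by $o(n^k)$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{co:linear}]
Write $\nu=\nu^{(r-1)}(H)$, and take $\zeta$ from Theorem~\ref{thm:kahn} with $\gamma=1/r$. Consider the $r$-graph $\{\binom e{r-1}:e\in H\}$, whose vertices are $(r-1)$-sets. Two of its vertices lie in at most one edge. So Theorem~\ref{thm:kahn} shows that every fractional $(r-1)$-matching $s$ of $H$ with all values at most $\zeta$ has $|s|\le\frac r{r-1}\nu$. By linear programming duality there are nonnegative functions $t$ on the $(r-1)$-sets and $w$ on $H$ such that
\[
\Sigma t(e)+w(e)\ge1\quad\text{for all }e\in H,\qquad|t|+\zeta\sum_{e\in H}w(e)\le\frac r{r-1}\,\nu.
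\]
Let $H'=\{e\in H:w(e)\le1/r\}$. Then $|H\setminus H'|\le2r\nu/\zeta$. Moreover, $\frac r{r-1}t$ is a fractional $(r-1)$-cover of $H'$, of size at most $(\frac r{r-1})^2\nu=(1+O(1/r))\nu$. Now apply Theorem~\ref{thm:main} to $H'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:dense}]
Let $F$ be the complete $(r-1)$-graph on $r$ vertices. Theorem~\ref{thm:rsst} gives $\nu^{*(r-1)}(H)\le\nu^{(r-1)}(H)+o(n^{r-1})$, and the claim follows from Theorem~\ref{thm:main}.
\end{proof}

\section{\texorpdfstring{A lower bound on $j^*$}{A lower bound on j*}}\label{sec:lower}

As in the partite example of \cite{ahk96}, we first choose a weighting, most of whose values are zero, and then take all edges that it covers fractionally. We choose the weights at random. A small integral cover will then yield a system of thresholds, which we bound by a second moment argument.

\subsection{Preliminaries}
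Fix $r\ge3$ and let $k=r-1$. For a tuple $x$, let $x_{-j}$ be obtained by deleting its $j$th coordinate. Expectations over tuples are taken with respect to the uniform distribution. The first lemma is the Cauchy--Schwarz argument behind the Tur\'an bounds of Sidorenko~\cite{sidorenko82} and de Caen~\cite{decaen83}.

\begin{lemma}\label{lem:moment}
If $U:[n]^k\to\RR$ is symmetric and $x\in[n]^r$ is uniformly random, then
\[
\E\Big[U(x_{-r})\sum_{j=1}^rU(x_{-j})\Big]\ge\E[U^2]+(r-1)(\E U)^2.
\]
\end{lemma}

\begin{proof}
Let $j<r$. Given all coordinates other than $x_j$ and $x_r$, the variables $U(x_{-j})$ and $U(x_{-r})$ are independent and identically distributed. By Jensen's inequality their product has expectation at least $(\E U)^2$. The term $j=r$ contributes $\E[U^2]$.
\end{proof}

We also need a standard hypergraph form of the weak regularity lemma of Frieze and Kannan~\cite{fk99}, whose short proof we include. A {\em cylinder} is a set of the form $\{x\in[n]^k:x_{-j}\in B_j\text{ for all }j\}$, where $B_1,\dots,B_k\subseteq[n]^{k-1}$. For $f:[n]^k\to\RR$, let $\|f\|_\square$ be the maximum of $|\E f\one_Q|$ over all cylinders $Q$. A coloring of $[n]^{k-1}$ divides $[n]^k$ into {\em cells}: two tuples lie in the same cell if, for every sequence of $k-1$ distinct indices, their corresponding subtuples have the same color. A permutation of the coordinates permutes the cells.

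\begin{lemma}\label{lem:reg}\hfill
\begin{enumerate}[(a)]
\item For all $L$ and $\gamma>0$ there is $M=M(k,L,\gamma)$ with the following property. Given $A_0,\dots,A_L\subseteq[n]^k$, there is a coloring of $[n]^{k-1}$ with at most $M$ colors such that $\|\one_{A_i}-g_i\|_\square\le\gamma$ for all $i$, where $g_i(x)$ is the density of $A_i$ in the cell of $x$.
\item If $f_1,\dots,f_r,f'_1,\dots,f'_r:[n]^k\to[0,1]$, then
\[
\Big|\E\prod_{j=1}^rf_j(x_{-j})-\E\prod_{j=1}^rf'_j(x_{-j})\Big|\le\sum_{j=1}^r\|f_j-f'_j\|_\square.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), start with a constant coloring. If a cylinder violates the required inequality for some $i$, refine the coloring according to membership in its sets $B_1,\dots,B_k$. The cylinder becomes a union of cells, so $\sum_i\E g_i^2$ increases by at least $\gamma^2$. This can happen at most $(L+1)/\gamma^2$ times.

For (b), replace the factors one at a time. When replacing the $j$th factor, fix $x_j$. Each of the other factors is then a $[0,1]$-valued function that ignores one of the remaining $k$ coordinates. Their product is thus an average of indicator functions of cylinders.
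\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Put $K=\frac r2+\frac16$ and $a=r-1-K>0$. The value of $K$ is chosen so that
\begin{equation}\label{eq:K}
\int_0^1(u^2+au)\,du=\frac{r-1}4.
\end{equation}
Let $\phi(u)=(u^2+au)/(1+a)$, an increasing bijection of $[0,1]$, and let $\omega=\int_0^1(1-\phi)>0$. Fix a large integer $L$, put $\gamma=L^{-3r-1}$, and take $M$ from Lemma~\ref{lem:reg}(a). Below, the constants in $O(\cdot)$ depend only on $r$, and $o(1)$ refers to $n\to\infty$ with $r$ and $L$ fixed.

Give the $k$-subsets $S$ of $[n]$ independent weights $X(S)\in[0,1)$ with
\[
\PP(X(S)=0)=1-\frac1L,\qquad\PP(X(S)\ge u)=\frac{1-\phi(u)}L\quad\text{for }0<u\le1.
\]
A tuple in $[n]^k$ is {\em proper} if its entries are distinct, and we then give it the weight of its underlying set. All but an $o(1)$ proportion of tuples are proper. With probability tending to $1$, the following hold.
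\begin{enumerate}[(i)]
\item The total weight of the $k$-sets is $(\omega/L+o(1))\binom nk$, and $(1/L+o(1))\binom nk$ of them have positive weight.
\item For every coloring of $[n]^{k-1}$ with at most $M$ colors, every cell $Q$, and every $1\le i\le L$, the number of proper tuples in $Q$ of weight at least $i/L$ is $|Q|(1-\phi(i/L))/L+o(n^k)$, uniformly in these choices.
\end{enumerate}
Indeed, by Hoeffding's inequality each of these quantities differs from its mean by more than $n^{k-1/3}$ with probability $\exp(-\Omega(n^{k-2/3}))$. There are at most $M^{n^{k-1}}$ colorings, each with a bounded number of cells, so a union bound applies.

Fix such weights, and let $H=\{e\in\binom{[n]}r:\Sigma X(e)\ge K\}$. The function $X/K$ is a fractional $k$-cover of $H$, so
\begin{equation}\label{eq:frac}
\nu^{*(k)}(H)\le\frac1K\Big(\frac\omega L+o(1)\Big)\binom nk.
\end{equation}
Let $C$ be a minimum $k$-cover. The sets of positive weight form a $k$-cover, and hence $|C|\le(1/L+o(1))\binom nk$.

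For $0\le i\le L$, let $A_i$ consist of the proper tuples of weight at least $i/L$ whose underlying sets are not in $C$. Note that $A_L=\emptyset$. Apply Lemma~\ref{lem:reg}(a). The sets $A_i$ are symmetric, and therefore so are the functions $g_i$. Define $U(x)$ to be the largest $i/L$ for which $g_i(x)\ge L^{-2}$, and put $U(x)=0$ if there is no such $i$. Then $U$ is symmetric, constant on cells, and at most $1-1/L$.

We claim that $\sum_jU(x_{-j})<K$ for all but an $O(1/L)+o(1)$ proportion of $x\in[n]^r$. First, $\E(1-g_0)\le1/L+o(1)$. By Markov's inequality, the proportion of $x$ with $g_0(x_{-j})<L^{-2}$ for some $j$ is at most $2r/L+o(1)$. Any other $x$ that violates the claim satisfies
\begin{equation}\label{eq:dense}
g_{i_j}(x_{-j})\ge L^{-2}\qquad\text{for all }j,
\end{equation}
for some $i_1,\dots,i_r\in\{0,\dots,L-1\}$ with $\sum_ji_j/L\ge K$. For such indices there is no $x\in[n]^r$ with $x_{-j}\in A_{i_j}$ for all $j$, because its entries would form an edge of $H$ not covered by $C$. Lemma~\ref{lem:reg}(b) therefore gives $\E\prod_jg_{i_j}(x_{-j})\le r\gamma$. So \eqref{eq:dense} holds for a proportion at most $r\gamma L^{2r}$ of all $x$. Summing over the at most $L^r$ choices of indices gives at most $r/L$, which proves the claim.

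Write $\bar u=\E U$. The claim and Lemma~\ref{lem:moment} yield
\[
\E[U^2]+(r-1)\bar u^2\le K\bar u+O(1/L)+o(1).
\]
Since $K+a=r-1$ and $\bar u-\bar u^2\le1/4$, it follows that
\[
\E[U^2+aU]\le\frac{r-1}4+O(1/L)+o(1).
\]
By \eqref{eq:K}, this says that $\E[1-\phi(U)]\ge\omega-O(1/L)-o(1)$.

On a cell $Q$ where $U=i/L$, we have $g_{i+1}<L^{-2}$. So all but at most $L^{-2}|Q|$ of the proper tuples in $Q$ of weight at least $(i+1)/L$ have their underlying set in $C$. Summing over the cells, and using (ii) and $0\le\phi'\le2$, we obtain
\[
\frac{|C|}{\binom nk}\ge\frac{\E[1-\phi(U+1/L)]}L-\frac1{L^2}-o(1)\ge\frac{\omega-O(1/L)}L-o(1).
\]
Comparing this with \eqref{eq:frac} and letting $n\to\infty$ gives $j^*(r,r-1)\ge K(1-O(1/L))$. The theorem follows on letting $L\to\infty$.
\qed

\end{document}
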